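# A short proof of the Shnol-type theorem for the Agmon ground state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beckus and Pinchover proved that if a generalized eigenfunction $u$ of a Schrödinger operator $H$ is bounded by the ground state $\varphi$ of a critical operator $H+W$, with $W$ bounded, then its eigenvalue lies in the spectrum of $H$. We give a proof that uses only Jacobi's identity and the Cauchy–Schwarz inequality. The key observation is that $2\varphi+u$ is a positive solution of a second Schrödinger equation. The argument also yields an explicit Hardy inequality, needs only an upper bound on $W$, and applies unchanged to weighted graphs.

## 1. The theorem and previous proofs

Let $\Omega$ be a domain in $\mathbb R^d$ or a noncompact connected Riemannian manifold of dimension $d$. Let $dm=m(x)\,dx$, where $m>0$ and both $m$ and $1/m$ are locally bounded. (This convention is tacit in [BP] and explicit in [BD].) Let $A$ be a measurable, real symmetric, locally bounded and locally uniformly elliptic matrix field. Let $V\in L^p_{\rm loc}$ be real, with $p>d/2$ and $p\ge1$.

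For a real potential $U\in L^1_{\rm loc}$, put

$$
a_U(f,g)=\int_\Omega\big(\langle A\nabla f,\nabla g\rangle+(V+U)f\bar g\big)\,dm,
\qquad a_U(f)=a_U(f,f),\qquad a=a_0 .
$$

As usual, $H=-\operatorname{div}(A\nabla)+V$ is the self-adjoint operator in $L^2(\Omega,dm)$ associated with the closure of the semibounded form $a$ on $C_c^\infty(\Omega)$. We write $\mathcal D$ for its form domain and $\|\cdot\|$ for the $L^2$-norm.

A function $h\in W^{1,2}_{\rm loc}$ *solves* $(H+U)h=0$ if $a_U(h,v)=0$ for all $v\in C_c^\infty$. A *generalized eigenfunction* with eigenvalue $\lambda\in\mathbb R$ is a nonzero solution of $(H-\lambda)u=0$.

Following [BP], $H+W$ is *critical* if $a_W\ge0$ on $C_c^\infty$ and there is no nonzero $w\geq 0$ in $L^p_{\rm loc}$ with $a_{W-w}\ge 0$ on $C_c^\infty$. The *Agmon ground state* of $H+W$ is a positive continuous solution of $(H+W)\varphi=0$. We use no other property of it.

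**Theorem 1** (Beckus–Pinchover [BP, Theorem 1.1]). *Let $W\in L^\infty(\Omega)$ be real, and let $H+W$ be critical with ground state $\varphi$. If $u$ is a generalized eigenfunction of $H$ with eigenvalue $\lambda\in\mathbb R$ and $|u|\le\varphi$, then $\lambda\in\sigma(H)$.*

This analogue of Shnol's theorem [Sh] settled a conjecture of Devyver, Fraas and Pinchover [DFP, Conjecture 9.9]. I know of two earlier proofs. The recent account [B, §6.1] follows the same two papers.

The proof in [BP] combines four ingredients:

1. the existence of a null sequence $0\le\varphi_n\le\varphi$ converging locally uniformly to $\varphi$, quoted from criticality theory;
2. the ground state transform, which makes $H+W$ unitarily equivalent to an operator without potential;
3. a Caccioppoli inequality for $\nabla(u/\varphi)$;
4. a Weyl criterion for quadratic forms.

Beckus and Devyver [BD] derive Theorem 1 from a criterion that allows more general growth of $u$. They also use the ground state transform, Caccioppoli inequalities and the Weyl criterion, with cut-off functions built from an Evans potential.

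**What is new.** The proof below uses only the one-line identity behind ingredient 2. It needs no null sequence, Weyl sequence, Caccioppoli inequality or change of Hilbert space. We write $u$ as a difference of two positive solutions and obtain the following inequality, in which criticality plays no role.

**Theorem 2.** *Let $\lambda\in\mathbb R\setminus\sigma(H)$ and $R=\|(H-\lambda)^{-1}\|$. Let $W\in L^1_{\rm loc}$ be real, with $W+\lambda\le M$ for some constant $M\ge0$. Let $\varphi$ be a positive continuous solution of $(H+W)\varphi=0$. If $(H-\lambda)u=0$ and $|u|\le\varphi$, then*

$$
\int_\Omega\frac{|u|^2}{\varphi^2}\,|v|^2\,dm\;\le\; C\,a_W(v)
\qquad\text{for all } v\in C_c^\infty(\Omega),
$$

*where $C=50(R+2MR^2)$.*

**Theorem 2 implies Theorem 1.** Suppose that $\lambda\notin\sigma(H)$. The function $w=C^{-1}|u|^2/\varphi^2$ is bounded, nonnegative and nonzero, and Theorem 2 gives $a_{W-w}\ge0$ on $C_c^\infty$. This contradicts the definition of criticality. ∎

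## 2. The proof

Since the coefficients are real, we may split $u$ and $v$ into real and imaginary parts. It therefore suffices to prove Theorem 2 for real $u$ and $v$, with $25$ in place of $50$. All functions in this section are real.

Let $\mathcal T$ be the space of bounded, compactly supported $W^{1,2}$ functions. It is stable under multiplication by any locally bounded $h\in W^{1,2}_{\rm loc}$. It is also stable under division by such an $h$ if $h>0$ and $1/h$ is locally bounded.

By mollification, each $f\in\mathcal T$ is the limit, in $W^{1,2}$ and almost everywhere, of uniformly bounded smooth functions supported in a fixed compact set. Dominated convergence in the potential term then shows that $\mathcal T\subset\mathcal D$, that the closed form is given on $\mathcal T$ by the same integral, and that equations with locally bounded solutions may be tested against $\mathcal T$.

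**Lemma** (Jacobi's identity). *Let $h>0$ solve $(H+U)h=0$, with $h$ and $1/h$ locally bounded. Then*

$$
a_U(\eta h)=\int_\Omega h^2\langle A\nabla\eta,\nabla\eta\rangle\,dm
\qquad(\eta\in\mathcal T). \tag{1}
$$

*In particular, $a_U\ge0$ on $\mathcal T$.*

*Proof.* By the product rule,

$$
\langle A\nabla(\eta h),\nabla(\eta h)\rangle
=\langle A\nabla h,\nabla(\eta^2h)\rangle+h^2\langle A\nabla\eta,\nabla\eta\rangle .
$$

Add $(V+U)\eta^2h^2$ to both sides, integrate, and use $a_U(h,\eta^2h)=0$. For the last assertion, take $\eta=f/h$ with $f\in\mathcal T$. ∎

**Proof of Theorem 2.** Replacing $V$ by $V-\lambda$ and $W$ by $W+\lambda$ leaves $a_W$ unchanged. So we may assume that $\lambda=0$ and $W\le M$. Put

$$
\psi=2\varphi+u,\qquad U=\frac{2W\varphi}{\psi}.
$$

Then $\varphi\le\psi\le3\varphi$, so $U\in L^1_{\rm loc}$ and $U\le2M$. In the weak sense, $H\psi=2H\varphi=-2W\varphi=-U\psi$. Thus $\psi$ is a positive solution of $(H+U)\psi=0$.

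Fix $v\in C_c^\infty$ and let $\eta=v/\varphi\in\mathcal T$. By the Lemma, both $a_W$ and $a_U$ are nonnegative on $\mathcal T$, and

$$
a_U(\eta\psi)\le 9\,a_W(\eta\varphi)=9\,a_W(v). \tag{2}
$$

Since $u=\psi-2\varphi$ and $U\psi=2W\varphi$, we have

$$
a(\eta u,g)=a_U(\eta\psi,g)-2\,a_W(\eta\varphi,g)
\qquad(g\in\mathcal T). \tag{3}
$$

Apply the Cauchy–Schwarz inequality to each of the two nonnegative forms on the right. Both $a_U(g)$ and $a_W(g)$ are at most $a(g)+2M\|g\|^2$, so (2) gives

$$
a(\eta u,g)^2\le(3+2)^2\,a_W(v)\,\big(a(g)+2M\|g\|^2\big). \tag{4}
$$

Both sides of (4) are continuous in $g$ for the form norm, so (4) holds for all $g\in\mathcal D$. Take $g=H^{-1}(\eta u)$. Then

$$
a(\eta u,g)=\|\eta u\|^2,\qquad
\|g\|\le R\|\eta u\|,\qquad
a(g)=\int_\Omega \eta u\,g\,dm\le R\|\eta u\|^2 .
$$

Hence (4) yields $\|\eta u\|^2\le25(R+2MR^2)\,a_W(v)$. Since $\eta u=(u/\varphi)v$, this is the claim. ∎

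This completes the proof of Theorem 1.

**Sources of the ideas.** Cutting off $u$ goes back to Shnol [Sh], and identity (1) is classical. The comparison (2) is the mechanism behind Pinchover's Liouville theorem [P, Theorem 1.7]. Testing against the resolvent is the usual step in proving the Weyl criterion for forms, as in [BP, Proposition 2.1]. The step that I believe is new is the use of $\psi$ and the decomposition (3). The form $a$ may be indefinite, so Cauchy–Schwarz does not apply to it directly, but it does apply to each term on the right of (3).

## 3. Two complements

Nothing in this section is needed for Theorem 1.

### Weighted graphs

Let $X$ be countable and let $m:X\to(0,\infty)$. Let $b:X\times X\to[0,\infty)$ be symmetric, with $\sum_y b(x,y)<\infty$ for every $x$. Let $\mathcal T$ now be the space of finitely supported functions, and put

$$
a_U(f,g)=\sum_{x,y}b(x,y)\big(f(x)-f(y)\big)\big(g(x)-g(y)\big)+\sum_x\big((V+U)fg\,m\big)(x).
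$$

Assume that $a$ is semibounded and closable on $\mathcal T$, as it is when $V\geq0$, and let $H$ be the operator of its closure. Solutions $h$ are required to satisfy $\sum_y b(x,y)|h(y)|<\infty$ for every $x$.

The product rule in the Lemma is replaced by the algebraic identity

$$
(\eta_xh_x-\eta_yh_y)^2=(h_x-h_y)(\eta_x^2h_x-\eta_y^2h_y)+h_xh_y(\eta_x-\eta_y)^2,
$$

where subscripts denote values. Thus (1) becomes

$$
a_U(\eta h)=\sum_{x,y}b(x,y)\,h_xh_y\,(\eta_x-\eta_y)^2 .
$$

Since $\psi_x\psi_y\le9\varphi_x\varphi_y$, inequality (2) still holds, and the rest of the proof is unchanged. So Theorems 1 and 2 hold on graphs, locally finite or not. This recovers [BP, Theorem 6.3].

### The hypothesis on $W$

By Theorem 2, Theorem 1 remains true if $W\in L^p_{\rm loc}$ is only bounded above. The following example shows that a lower bound alone does not suffice.

Let $H=-d^2/dx^2+\cos x$ on $\mathbb R$. Its spectrum has gaps [RS, §XIII.16], so we can choose $\lambda\notin\sigma(H)$ with $\lambda>\inf\sigma(H)$. Take real solutions $u_1,u_2$ of $(H-\lambda)u=0$ with Wronskian $1$, and write

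$$
u=u_1+iu_2=\varphi e^{i\theta},\qquad \varphi>0 .
$$

The Wronskian condition gives $\varphi^2\theta'=1$. The equation for $u$ then gives

$$
(H+W)\varphi=0,\qquad W=\varphi^{-4}-\lambda\ \ge\ -\lambda .
$$

The increasing function $\theta$ maps $\mathbb R$ onto $\mathbb R$. Indeed, if it had a finite limit $\theta_0$ at one end, the solution $\varphi\cos(\theta-\theta_0)$ would be positive on a half-line. The Lemma would give $H\ge\lambda$ on test functions supported in that half-line, and hence on all test functions by periodicity. This contradicts $\lambda>\inf\sigma(H)$.

Let $\chi\in C_c^\infty(\mathbb R)$ be real with $\chi(0)=1$, and put $v_n=\varphi\,\chi(\theta/n)$. Then $v_n\in C_c^\infty(\mathbb R)$ and $v_n\to\varphi$ pointwise. By (1),

$$
a_W(v_n)=\frac1n\int_{\mathbb R}\chi'(s)^2\,ds\longrightarrow0 .
$$

If $w\ge0$ and $a_{W-w}\ge0$, Fatou's lemma therefore gives $\int w\varphi^2\,dx=0$. So $H+W$ is critical with ground state $\varphi=|u|$, and $W$ is bounded below, yet $\lambda\notin\sigma(H)$.

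## References

[B] S. Beckus, *The butterflies' effects*, arXiv:2605.27150 (2026).

[BD] S. Beckus and B. Devyver, *Generalized eigenfunctions and eigenvalues: a unifying framework for Shnol-type theorems*, arXiv:1904.07176 (2019).

[BP] S. Beckus and Y. Pinchover, *Shnol-type theorem for the Agmon ground state*, J. Spectr. Theory 10 (2020), 355–377. Numbering refers to arXiv:1706.04869.

[DFP] B. Devyver, M. Fraas and Y. Pinchover, *Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon*, J. Funct. Anal. 266 (2014), 4422–4489.

[P] Y. Pinchover, *A Liouville-type theorem for Schrödinger operators*, Comm. Math. Phys. 272 (2007), 75–84.

[RS] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.

[Sh] È. È. Shnol, *On the behavior of the eigenfunctions of Schrödinger's equation*, Mat. Sb. (N.S.) 42(84) (1957), 273–286.
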